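\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
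\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Path lifting for complex projective structures]{Pants decompositions and path lifting for complex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two. Gallo, Kapovich and Marden conjectured that every closed curve in the image of the holonomy map lifts to a path of complex projective structures on $S$, provided that the initial structure is chosen suitably. We show that this is false in every genus, and that it is true for an open and dense set of closed curves. The lifts are built from pants decompositions whose curves remain loxodromic along the whole path. For paths of real representations, these decompositions give a necessary and sufficient condition for the existence of a lift.
\end{abstract}

\maketitle

\section{Introduction}

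Let $S$ be a closed oriented surface of genus $g\geq 2$ and $\PP$ be the space of marked complex projective structures on $S$. The holonomy of such a structure is a non-elementary representation $\pi_1(S)\to\PSL_2(\C)$ that is induced by a representation into $\SL_2(\C)$. Writing $\XX$ for the space of conjugacy classes of representations with these two properties, we obtain the {\it holonomy map}
\[
\hol:\PP\to\XX.
\]
A {\it lift} of a path $\gamma:[0,1]\to\XX$ is a path $\tilde\gamma:[0,1]\to\PP$ with $\hol\circ\tilde\gamma=\gamma$. The initial point of a lift is not prescribed, and a lift of a closed curve need not be closed.

D.~Hejhal proved that $\hol$ is a local homeomorphism but not a covering map onto its image~\cite{Hej75}. D.~Gallo, M.~Kapovich and A.~Marden proved that it is surjective~\cite{GKM00}. Hence every path can be cut into finitely many pieces that have lifts, but these lifts may not fit together. Over the quasi-Fuchsian space, all paths have lifts, and W.~Goldman's classification describes them~\cite{Gol87}. In general a lift can escape to infinity before the path ends. Kapovich asked how this happens~\cite{Kap95}, and S.~Baba described it in the case where a loop is pinched~\cite{Bab19}.

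In~\cite[\S12.5]{GKM00}, Gallo, Kapovich and Marden ask for conditions under which a closed curve in $\XX$ can be lifted. They also state their belief that every closed curve can be lifted from some projective structure over its initial point.

In this paper, we settle this conjecture. It fails in every genus, but it holds after an arbitrarily small perturbation of the curve.

\begin{thm}\label{thm1}
Let $g\geq 2$.
\begin{itemize}
\item[(1)] There is a real analytic closed curve in $\XX$ that has no lift.
\item[(2)] For $0\leq r\leq\infty$, the closed curves that have a lift form an open and dense subset of $C^r(S^1,\XX)$. The same holds for paths, in $C^r([0,1],\XX)$.
\end{itemize}
\end{thm}

A path that contains the curve in (1) as a subpath has no lift either. Thus closed curves without lifts exist at every base point and in every homotopy class. The assertion~(2) follows from an explicit transversality condition, which is given in Proposition~\ref{prop-generic}. It is special to one parameter: there is a non-empty open set of maps $[0,1]^2\to\XX$ none of which lifts to $\PP$.

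Both parts of the theorem rest on a relation between lifts and pants decompositions. We say that a pants decomposition $\DD$ of $S$ is {\it admissible} for a family of representations $\rho_t$ if, for every $t$, each curve of $\DD$ has loxodromic image under $\rho_t$, and the image of the fundamental group of each pair of pants has no global fixed point in $\CP$.

\begin{thm}\label{thm2}
Let $\rho_t$, $t\in[0,1]$, be a path of representations with $[\rho_t]\in\XX$. If it has an admissible pants decomposition, then the path $[\rho_t]$ has infinitely many lifts. If every $\rho_t$ takes values in $\PSL_2(\R)$, then the path $[\rho_t]$ has a lift if and only if it has an admissible pants decomposition.
\end{thm}

Several ingredients come from earlier work. For a single representation, the strategy of finding a pants decomposition with loxodromic curves by Dehn twists and then assembling a structure from the pairs of pants is that of~\cite{GKM00}. We assemble the pieces by plumbing, as in~\cite{Kra90, Mal19}. The use of hypergeometric equations for the pieces is familiar from the study of opers near nodal curves, see~\cite{Tes10, HK17}. The decomposition of a structure with real holonomy into hyperbolic pieces is taken from~\cite{Fal83, Gol87}, see also~\cite{Tan94}.

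The main new step is to find one pants decomposition for a whole path. A high power of the Dehn twist about a curve makes traces large only where that curve is loxodromic, and a small perturbation does not remove the times at which it is elliptic. Near these times, the twisted path approaches logarithmic spirals. We use a second twist and equidistribution to make all the spirals miss the locus of small traces.

The problem in~\cite[\S12.5]{GKM00} also concerns the way in which a given lift degenerates and the existence of closed lifts. We do not treat the former, and for the latter we only obtain the sufficient condition in Remark~\ref{rem-closed}.

Section~2 collects the facts on projective structures that we need. In Section~3, we construct lifts from admissible pants decompositions and prove Theorem~\ref{thm2}. In Section~4, we find such decompositions for paths in general position and prove Theorem~\ref{thm1}~(2). Section~5 contains the closed curve of Theorem~\ref{thm1}~(1) and the example with two parameters.

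\section{Preliminaries}

We write $\Gamma=\pi_1(S)$ and $G=\PSL_2(\C)$, and $\tilde S$ denotes the universal cover of $S$. An element $A\in G$ is {\it loxodromic} if $\tr^2A\notin[0,4]$. A subgroup of $G$ is {\it elementary} if it fixes a point of hyperbolic $3$-space, fixes a point of $\CP$, or preserves a pair of points of $\CP$. A {\it curve on $S$} means an essential simple closed curve, considered up to isotopy. The Dehn twist about a curve $c$ is denoted by $T_c$, and $i(c,d)$ is the geometric intersection number.

\subsection{The holonomy map}\label{sec21}

A projective structure on $S$ with holonomy $\rho$ is given by a {\it developing map}, that is, an orientation-preserving $\rho$-equivariant local diffeomorphism $D:\tilde S\to\CP$. Let $\RR$ be the space of non-elementary representations $\Gamma\to G$ induced by representations into $\SL_2(\C)$, so that $\XX=\RR/G$. We use the following standard facts, for which we refer to~\cite{Hej75, Hub81, Gol87, GKM00} and the survey~\cite{Dum09}.

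\begin{itemize}
\item[(a)] The space $\XX$ is a connected complex manifold, and $\RR\to\XX$ is a principal $G$-bundle.
\item[(b)] The space $\PP$ is a contractible complex manifold, and $\hol$ is locally biholomorphic.
\item[(c)] Let $\sigma_t$ and $\rho_t$ be paths in $\PP$ and $\RR$ with $\hol(\sigma_t)=[\rho_t]$. Then $\sigma_t$ has a $\rho_t$-equivariant developing map $D_t$ that depends continuously on $t$ in the topology of $C^\infty$ convergence on compact sets.
\item[(d)] The quasi-Fuchsian space $\QF\subset\XX$ is open and contractible, and $\hol$ maps each connected component of $\hol^{-1}(\QF)$ homeomorphically onto $\QF$.
\end{itemize}

By (a), a map of class $C^r$ from a cube $[0,1]^k$ to $\XX$ is induced by a $C^r$ family of representations into $\SL_2(\C)$. When we speak of traces or eigenvalues, such a family is fixed and is again denoted by $\rho_t$. The fact~(d) is used only in Example~\ref{ex2}.

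\subsection{Hypergeometric structures}\label{sec22}

Let $\theta_0,\theta_1,\theta_\infty$ be complex numbers with positive imaginary parts, and consider the equation
\begin{equation}\label{eq-hyp}
y''+\frac14\left(\frac{1-\theta_0^2}{z^2}+\frac{1-\theta_1^2}{(z-1)^2}+\frac{\theta_0^2+\theta_1^2-\theta_\infty^2-1}{z(z-1)}\right)y=0.
\end{equation}
The ratios of independent solutions are the charts of a projective structure on $\CP\setminus\{0,1,\infty\}$. We call it the {\it hypergeometric structure} with exponents $\theta_0,\theta_1,\theta_\infty$.

The Wronskian is constant, so the monodromy of~\eqref{eq-hyp} lies in $\SL_2(\C)$. Near $0$ there are two solutions of the form $z^{(1\pm\theta_0)/2}(1+O(z))$, depending holomorphically on the exponents, and similarly near $1$ and $\infty$. This gives two properties at each puncture $p\in\{0,1,\infty\}$.

\begin{itemize}
\item[(H1)] The monodromy around $p$ has trace $-2\cos\pi\theta_p$.
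\item[(H2)] There is a holomorphic coordinate $u$ centered at $p$, depending holomorphically on the exponents, such that the branches of $u^{\theta_p}$ are projective charts.
\end{itemize}

The coordinate in (H2) is the $\theta_p$-th root of the ratio of the two solutions. It may be multiplied by any non-zero constant.

We will compare monodromies by the following theorem of Vogt and Fricke, see~\cite{Gol09}.

\begin{thm}\label{fricke}
Let $A,B,A',B'\in\SL_2(\C)$ satisfy $\tr A=\tr A'$, $\tr B=\tr B'$ and $\tr AB=\tr A'B'$. If $A$ and $B$ have no common eigenvector, then the pairs $(A,B)$ and $(A',B')$ are conjugate.
\end{thm}

By Schur's lemma, the conjugating matrices span a one-dimensional space of solutions of a linear system. Hence the conjugating element of $G$ depends continuously on the two pairs.

\section{Lifts and admissible pants decompositions}

The construction of lifts works for any number of parameters, so we state it in that form.

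\begin{thm}\label{thm3}
Let $Q=[0,1]^k$ and let $t\mapsto[\rho_t]$ be a continuous map $Q\to\XX$ with an admissible pants decomposition $\DD$. Then there are infinitely many continuous maps $\sigma:Q\to\PP$ with $\hol(\sigma(t))=[\rho_t]$.
\end{thm}

\subsection{Plumbing of hypergeometric structures}

We keep the assumptions of Theorem~\ref{thm3} in this subsection. The function $-2\cos\pi\theta$ is a covering map from the upper half-plane onto $\C\setminus[-2,2]$. Hence, for each $d\in\DD$, there is a continuous function $\theta_d$ on $Q$ with
\[
\Im\theta_d(t)>0,\qquad \tr\rho_t(d)=-2\cos\pi\theta_d(t).
\]

For each pair of pants $Y$ of $\DD$, label its boundary components by $0,1,\infty$, and take the hypergeometric structure whose exponents are the numbers $\theta_d(t)$ of the corresponding curves. Since $Q$ is compact, we can multiply the coordinates in (H2) by a constant so that the three disks $\{|u|\leq2\}$ are embedded and disjoint for all $t$. Let $Y_t$ be the complement in $\CP$ of the three disks $\{|u|<1\}$.

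The two sides of a curve $d\in\DD$ now correspond to two circles $\{|u|=1\}$ and $\{|u'|=1\}$. We glue them by $uu'=1$ and obtain a closed oriented surface $\Sigma_t$. Since $Q$ is contractible, there are orientation-preserving diffeomorphisms $S\to\Sigma_t$, continuous in $t$, that send each $Y$ to $Y_t$ and each $d$ to the corresponding circle. We identify $S$ with $\Sigma_t$ by them.

Let $E_t$ be the flat $\CP$-bundle on $S$ defined by $\rho_t$, and let $E_{Y,t}$ be the flat $\CP$-bundle on $Y_t$ defined by its projective structure. The principal branches
\[
Z=u^{\theta_d(t)},\qquad Z'=(u')^{\theta_d(t)}
\]
give coordinates on the fibers of the bundles $E_{Y,t}$ over the points $u=1$ and $u'=1$.

\begin{lemma}\label{lemma-mu}
There are continuous functions $\mu_d:Q\to\C^*$, $d\in\DD$, such that $E_t$ is isomorphic to the flat bundle obtained by gluing the bundles $E_{Y,t}$ along each $d$ by the relation $ZZ'=\mu_d(t)$.
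\end{lemma}

\begin{proof}
The monodromy of~\eqref{eq-hyp} on $Y_t$ and the restriction of $\rho_t$ to $\pi_1(Y)$ have the same traces on the three boundary loops by (H1). The latter representation is irreducible by admissibility. Theorem~\ref{fricke} therefore gives isomorphisms $E_t|_Y\cong E_{Y,t}$ that are continuous in $t$.

Through these isomorphisms, the two fibers over $u=1$ and $u'=1$ are identified with the same fiber of $E_t$. The resulting M\"obius transformation $Z\mapsto Z'$ is continuous in $t$, intertwines the monodromies along $d$, and determines the gluing along $d$. The two monodromies multiply $Z$ and $Z'$ by the mutually inverse numbers $e^{\pm2\pi i\theta_d(t)}$, whose moduli are not $1$. Hence the transformation exchanges $0$ and $\infty$, and it has the stated form.
\end{proof}

Next let $s=(s_d)_{d\in\DD}$ be a tuple of complex numbers with $\Re s_d>0$. We cut $\Sigma_t$ along each $d$ and insert the cylinder
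\[
\{\zeta\in\C\mid -\Re s_d\leq\Re\zeta\leq0\}/2\pi i\Z,
\]
attaching its two ends by $u=e^\zeta$ and $u'=e^{-s_d-\zeta}$. On the cylinder we take the branches of $e^{\theta_d(t)\zeta}$ as charts. They continue the chart $Z$, and the chart $Z'$ is related to them by the M\"obius transformation
\begin{equation}\label{eq-glue}
ZZ'=e^{-\theta_d(t)s_d}.
\end{equation}
Thus we obtain a closed surface with a projective structure. Collapsing the segments parallel to $[0,-s_d]$ in the cylinders gives a homotopy equivalence onto $\Sigma_t=S$, which serves as a marking. We denote the resulting point of $\PP$ by $\sigma(t,s)$. The pieces and the gluing maps depend holomorphically on the exponents and on $s$, so $\sigma(t,s)$ is continuous in $(t,s)$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The segment $[0,-s_d]$ joins the point $u=1$ to the point $u'=1$, and the principal branches satisfy~\eqref{eq-glue} after continuation along it. By Lemma~\ref{lemma-mu}, we have $\hol(\sigma(t,s))=[\rho_t]$ whenever $e^{-\theta_d(t)s_d}=\mu_d(t)$ for all $d$. Choose continuous logarithms of the functions $\mu_d$, and for $n\in\N$ set
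\[
s_d^{(n)}(t)=\frac{2\pi in-\log\mu_d(t)}{\theta_d(t)}.
\]
These numbers solve the above equations. Moreover,
\[
\Re s^{(n)}_d(t)=\frac{2\pi n\Im\theta_d(t)}{|\theta_d(t)|^2}+O(1)
\]
tends to $+\infty$ uniformly on $Q$. Hence $t\mapsto\sigma(t,s^{(n)}(t))$ is a lift for all large $n$.

The cylinder inserted along $d$ has modulus $\Re s_d^{(n)}(t)/2\pi$. On a fixed Riemann surface of genus $g$, the moduli of embedded annuli homotopic to $d$ are bounded. Therefore, for each $t$, infinitely many of the points $\sigma(t,s^{(n)}(t))$ are distinct.
\end{proof}

\begin{rem}\label{rem-closed}
By the case $k=2$, a closed curve in $\XX$ has infinitely many closed lifts if it bounds a singular disk that has an admissible pants decomposition.
\end{rem}

\subsection{Proof of Theorem~\ref{thm2}}

For the converse we need a one-parameter version of the decomposition in~\cite{Fal83, Gol87}.

\begin{lemma}\label{lemma-real}
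Let $\rho_t:\Gamma\to\PSL_2(\R)$, $t\in[0,1]$, be a path in $\RR$ such that $[\rho_t]$ has a lift. Then there is a closed $1$-dimensional submanifold $C\subset S$, possibly empty and without contractible components, with the following property. Let $U$ be a component of $S\setminus C$, let $\tilde U$ be a component of its preimage in $\tilde S$, and let $\Gamma_U$ be the stabilizer of $\tilde U$. Then:
\begin{itemize}
\item[(1)] There is a component $H$ of $\C\setminus\R$ such that, for every $t$, there is an orientation-preserving diffeomorphism $D_t:\tilde U\to H$ that is equivariant for $\rho_t|_{\Gamma_U}$.
\item[(2)] The element $\rho_t(\alpha)$ is loxodromic for every $t$ and every $\alpha\in\Gamma_U\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_t$ be the developing maps of the lift given by (c) in Section~\ref{sec21}. The set $D_t^{-1}(\R\cup\{\infty\})$ is $\Gamma$-invariant. Since $D_t$ is a local diffeomorphism, this set descends to a closed $1$-dimensional submanifold $C_t$ of $S$, which varies continuously in the $C^\infty$ topology. By the isotopy extension theorem, we may precompose $D_t$ with the lift of an isotopy of $S$ and assume that $C_t=C$ does not depend on $t$. Then $D_t(\tilde U)$ lies in a component $H$ of $\C\setminus\R$, and $H$ does not depend on $t$ by continuity.

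Fix $t$ and pull back the metric $|dz|/|\Im z|$ by $D_t$. This gives a hyperbolic metric on $U$. Near $C$, it is bounded below by a constant multiple of $\dist(\cdot,C)^{-1}$ times the length element of a Riemannian metric on $S$. Since $S$ is compact, the hyperbolic metric is complete. Its developing map is therefore an isometry from the universal cover of $U$ onto $H$. This map factors through $D_t|_{\tilde U}$. Hence $\tilde U$ is the universal cover of $U$, we have $\Gamma_U\cong\pi_1(U)$, and (1) holds.

The Riemann surface $U$ is the interior of a compact bordered Riemann surface. It has no punctures, so its complete hyperbolic metric has no cusps. This proves (2).

Finally, suppose that a component of $C$ bounds a disk. The component $U$ adjacent to it from outside is $\pi_1$-injective and has a null-homotopic boundary loop. Hence $U$ is also a disk, and $S$ is a sphere. This contradicts $g\geq 2$.
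\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The first assertion is the case $k=1$ of Theorem~\ref{thm3}. Suppose that the $\rho_t$ are real and that a lift exists. Take $C$ as in Lemma~\ref{lemma-real}, and complete the set of isotopy classes of its components to a pants decomposition $\DD$. Each pair of pants $Y$ of $\DD$ is isotopic into a component of $S\setminus C$. By Lemma~\ref{lemma-real}~(2), every non-trivial element of $\pi_1(Y)$ has loxodromic image for all $t$. This applies to the boundary loops and to the commutator of two free generators. Two elements of $G$ with a common fixed point have a parabolic or trivial commutator. Hence $\DD$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm1}~(2)}

\begin{dfn}
A representation in $\RR$ is {\it generic} if it is injective and its image contains no parabolic element.
\end{dfn}

If $\rho$ is generic and $\alpha,\beta\in\Gamma$ do not commute, then $\rho(\alpha)$ and $\rho(\beta)$ have no common fixed point in $\CP$, because their commutator is neither parabolic nor trivial. Moreover, no eigenvalue of $\rho(\alpha)$ is a root of unity when $\alpha\neq1$.

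\begin{prop}\label{prop-generic}
Let $\rho_t$, $t\in[0,1]$, be a $C^1$ path of generic representations. Suppose that there are disjoint non-isotopic curves $c$ and $e$ on $S$ such that, at every $t$ for which $\rho_t(c)$ is elliptic,
\[
\frac{d}{dt}\tr^2\rho_t(c)\notin\R\quad\text{and}\quad \rho_t(e)\text{ is loxodromic.}
\]
Then the path has an admissible pants decomposition. In particular, it has infinitely many lifts.
\end{prop}

The proof needs two lemmas. The first describes the effect of Dehn twists on traces.

\begin{lemma}\label{lemma-trace}
Let $c_1,\dots,c_k$ be disjoint, pairwise non-isotopic curves on $S$, and let $d$ be a curve with $p_a=i(c_a,d)>0$ for $a=1,\dots,k$. Let $\rho$ be generic, and let $\lambda_a$ be an eigenvalue of $\rho(c_a)$. Then there is a Laurent polynomial $F(x_1,\dots,x_k)$ such that
\[
\tr\rho\left(T_{c_1}^{n_1}\cdots T_{c_k}^{n_k}(d)\right)=F(\lambda_1^{n_1},\dots,\lambda_k^{n_k})
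\]
for all integers $n_1,\dots,n_k$, and
\begin{itemize}
\item[(1)] the exponents of $x_a$ in $F$ lie in $[-p_a,p_a]$,
\item[(2)] the coefficients of the $2^k$ monomials $x_1^{\pm p_1}\cdots x_k^{\pm p_k}$ are non-zero, and
\item[(3)] the coefficients of $F$ depend continuously on $(\rho,\lambda_1,\dots,\lambda_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Realize the curves as geodesics of a hyperbolic metric on $S$. Let $\delta\in\Gamma$ represent $d$, and choose a point $o$ on its axis that does not lie over any $c_a$. The segment from $o$ to $\delta o$ crosses $m=p_1+\dots+p_k$ lifts $L_1,\dots,L_m$ of the curves $c_a$, in this order. Let $c_{a(j)}$ be the curve under $L_j$. By the definition of a Dehn twist, the twisted curve is represented by
\[
\alpha_1^{n_{a(1)}}\cdots\alpha_m^{n_{a(m)}}\delta,
\]
where $\alpha_j$ is the generator of the stabilizer of $L_j$ that translates in the direction of the twist.

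The element $\alpha_j$ represents $c_{a(j)}$ with one of its orientations. Hence
\[
\rho(\alpha_j)=\lambda_{a(j)}P_j^++\lambda_{a(j)}^{-1}P_j^-,
\]
where $P_j^\pm$ are the complementary projections onto the two eigenlines. We set
\[
F=\tr\left(\prod_{j=1}^m\left(x_{a(j)}P_j^++x_{a(j)}^{-1}P_j^-\right)\cdot\rho(\delta)\right).
\]
The trace formula, (1) and (3) are immediate.

Each coefficient in (2) is a single term $\tr(P_1\cdots P_m\rho(\delta))$ with $P_j\in\{P_j^+,P_j^-\}$. Write $P_j=v_j\ell_j$, where $v_j$ is a vector and $\ell_j$ is a linear form. Put $v_{m+1}=\rho(\delta)v_1$ and $\alpha_{m+1}=\delta\alpha_1\delta^{-1}$. Then the term equals $\prod_{j=1}^m\ell_j(v_{j+1})$. The kernel of $\ell_j$ is an eigenline of $\rho(\alpha_j)$, and $v_{j+1}$ is an eigenvector of $\rho(\alpha_{j+1})$. The elements $\alpha_j$ and $\alpha_{j+1}$ have different axes, so they do not commute. Since $\rho$ is generic, $\ell_j(v_{j+1})\neq0$ for all $j$.
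\end{proof}

The second lemma says that a Laurent polynomial with large extreme coefficients is large on most logarithmic spirals of a given slope. We normalize the length of the unit circle $S^1\subset\C$ to be $1$.

\begin{lemma}\label{lemma-spiral}
Let $p\geq1$, $\ve>0$, and $w\in\C$ with $\Re w\neq0$. There is $K>0$ with the following property. If $F(x)=\sum_{k=-p}^pb_kx^k$ satisfies $|b_pb_{-p}|\geq K$, then the set
\[
\{u\in S^1\mid |F(ue^{sw})|\leq3\text{ for some }s\in\R\}
\]
is contained in a union of $2p$ arcs of total length less than $\ve$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_{2p}\in\C^*$ be the zeros of $F$, and put $h(z)=|z-1|/|z|^{1/2}$. Since $F(x)=b_px^{-p}\prod_k(x-\xi_k)$ and $b_{-p}=b_p\prod_k\xi_k$, we have
\[
|F(x)|=|b_pb_{-p}|^{1/2}\prod_{k=1}^{2p}h(x/\xi_k).
\]
Thus $|F(x)|\leq3$ implies that $x\in\xi_kV_K$ for some $k$, where
\[
V_K=\{z\in\C^*\mid h(z)^{2p}\leq3K^{-1/2}\}.
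\]
The function $h$ vanishes only at $1$ and tends to infinity at $0$ and $\infty$. Hence $V_K$ shrinks to $\{1\}$ as $K\to\infty$.

Since $\Re w\neq0$, the formula $\psi(ue^{sw})=u$, for $u\in S^1$ and $s\in\R$, defines a continuous homomorphism $\psi:\C^*\to S^1$. Choose $K$ so that $\psi(V_K)$ lies in an arc of length less than $\ve/2p$. The set in the assertion is contained in the translates of this arc by $\psi(\xi_1),\dots,\psi(\xi_{2p})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-generic}]
The eigenvalues of $\rho_t(c)$ are distinct for all $t$. Hence we can write one of them as $\lambda_t=e^{\omega(t)}$, where $\omega$ is a $C^1$ function. The element $\rho_t(c)$ is elliptic exactly when $\Re\omega(t)=0$. At such a time,
\[
\Im\frac{d}{dt}\tr^2\rho_t(c)=4\sin(2\Im\omega(t))\Re\omega'(t),
\]
so $\Re\omega'(t)\neq0$ by the assumption. Therefore $\Re\omega$ has finitely many zeros $t_1,\dots,t_q$. We set $w_j=\omega'(t_j)$. If $q\geq1$, there is $\kappa>0$ such that
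\begin{equation}\label{eq-kappa}
|\Re\omega(t)|\geq\kappa\min_j|t-t_j|\qquad\text{for all }t\in[0,1].
\end{equation}

Choose a pants decomposition $\DD_0$ each of whose curves has positive intersection number with both $c$ and $e$. The image of any pants decomposition under a high power of a pseudo-Anosov mapping class has this property, see~\cite[Chapter 14]{FM12}. We will show that $T_c^NT_e^M(\DD_0)$ is admissible for suitable $M$ and $N$.

For $d\in\DD_0$, let $F_{d,M,t}(x)$ be the Laurent polynomial of Lemma~\ref{lemma-trace} for the representation $\rho_t$, the single twisting curve $c$, and the curve $T_e^M(d)$. Thus
\[
\tr\rho_t\left(T_c^NT_e^M(d)\right)=F_{d,M,t}(\lambda_t^N).
\]
Its extreme exponents are $\pm p$, where $p=i(c,T_e^M(d))=i(c,d)$ does not depend on $M$.

We first choose $M$. If $q=0$, we take $M=0$. Otherwise, fix $j$ and $d$, and let $\nu$ be the eigenvalue of $\rho_{t_j}(e)$ with $|\nu|>1$. Let $\hat F(x,y)$ be the Laurent polynomial of Lemma~\ref{lemma-trace} for $\rho_{t_j}$, the two twisting curves $c,e$, and the curve $d$. Then
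\[
F_{d,M,t_j}(x)=\hat F(x,\nu^M),
\]
because both sides agree at the infinitely many points $x=\lambda_{t_j}^N$. By Lemma~\ref{lemma-trace}~(2), the coefficients of $x^p$ and $x^{-p}$ in $\hat F$ are Laurent polynomials in $y$ whose highest exponent is $i(e,d)>0$. Hence both extreme coefficients of $F_{d,M,t_j}$ tend to infinity as $M\to\infty$. There are finitely many pairs $(j,d)$. By Lemma~\ref{lemma-spiral}, we can therefore fix $M$ and find finite unions of arcs $A_1,\dots,A_q\subset S^1$, each of length less than $1/q$, such that
\begin{equation}\label{eq-good}
|F_{d,M,t_j}(ue^{sw_j})|>3\qquad\text{for all }d\in\DD_0,\ u\in S^1\setminus A_j,\ s\in\R.
\end{equation}
From now on we omit $M$ from the notation.

Next we choose $N$. The number $\lambda_{t_j}\in S^1$ is not a root of unity. By Weyl's equidistribution theorem, the set of $N\in\N$ with $\lambda_{t_j}^N\in A_j$ has density less than $1/q$. Hence the set
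\[
\mathcal N=\{N\in\N\mid \lambda_{t_j}^N\notin A_j\text{ for }j=1,\dots,q\}
\]
is infinite. We claim that all sufficiently large $N\in\mathcal N$ satisfy
\begin{equation}\label{eq-large}
|F_{d,t}(\lambda_t^N)|>2\qquad\text{for all }d\in\DD_0,\ t\in[0,1].
\end{equation}

Suppose not. Then there are $d\in\DD_0$, an infinite sequence of $N\in\mathcal N$, and times $\tau_N$ with $|F_{d,\tau_N}(\lambda_{\tau_N}^N)|\leq2$. The coefficients of $F_{d,t}$ are continuous in $t$, and the two extreme ones never vanish. Hence $|F_{d,t}(x)|\to\infty$ as $x\to0$ or $x\to\infty$, uniformly in $t$. It follows that $N\Re\omega(\tau_N)$ is bounded. This is impossible if $q=0$. If $q\geq1$, then by~\eqref{eq-kappa} we can pass to a subsequence along which
\[
N(\tau_N-t_j)\to s\in\R\quad\text{and}\quad\lambda_{t_j}^N\to u\in S^1
\]
for some fixed $j$. Then
\[
\lambda_{\tau_N}^N=\lambda_{t_j}^N\,e^{N(\omega(\tau_N)-\omega(t_j))}\to ue^{sw_j},
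\]
and so $|F_{d,t_j}(ue^{sw_j})|\leq2$. On the other hand,~\eqref{eq-good} gives $|F_{d,t_j}(\lambda_{t_j}^Ne^{sw_j})|>3$ for $N\in\mathcal N$, and in the limit $|F_{d,t_j}(ue^{sw_j})|\geq3$. This contradiction proves~\eqref{eq-large}.

By~\eqref{eq-large}, every curve of $T_c^NT_e^M(\DD_0)$ has loxodromic image for all $t$. Since $\rho_t$ is generic, the image of the fundamental group of a pair of pants has no global fixed point. Thus the decomposition is admissible, and Theorem~\ref{thm2} provides the lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}~(2)]
We first show openness. Give $\XX$ a Riemannian metric and pull it back to $\PP$. Let $\tilde\gamma$ be a lift of $\gamma$. By compactness, there is $\ve>0$ such that $\hol$ maps the $\ve$-ball about $\tilde\gamma(t)$ diffeomorphically onto the $\ve$-ball about $\gamma(t)$ for every $t$. The inverse maps lift every path that is uniformly $\ve$-close to $\gamma$. Hence the existence of a lift is an open condition in the $C^0$ topology, and so in every $C^r$ topology.

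For density, fix disjoint non-isotopic curves $c$ and $e$, and consider the holomorphic functions $f_c=\tr^2\rho(c)$ and $f_e=\tr^2\rho(e)$ on $\XX$. Let $B$ be the union of the countably many complex analytic sets
\[
\{df_c\wedge df_e=0\}\quad\text{and}\quad\{\tr^2\rho(\alpha)=4\cos^2\pi a\},\qquad\alpha\in\Gamma\setminus\{1\},\ a\in\mathbb Q.
\]
A Fuchsian representation lies in none of them. Indeed, the lengths of $c$ and $e$ are part of a system of Fenchel--Nielsen coordinates, and every non-trivial element has loxodromic image. Since $\XX$ is connected, $B$ is a countable union of submanifolds of real codimension at least $2$. Every representation outside $B$ is generic. In the open set $\{df_c\wedge df_e\neq0\}$, the sets
\[
W_1=\{\Im f_c=0\},\qquad W_2=\{\Im f_c=\Im f_e=0\}
\]
are submanifolds of real codimension $1$ and $2$, respectively.

By Thom's transversality theorem, any path or closed curve of class $C^r$ can be $C^r$-approximated by a smooth one that avoids $B\cup W_2$ and is transverse to $W_1$. Along such a curve, a time at which $\rho_t(c)$ is elliptic corresponds to a point of $W_1\setminus W_2$. At this time, the derivative of $f_c$ is not real, and $f_e$ is not real. Thus Proposition~\ref{prop-generic} applies, and the curve has a lift.
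\end{proof}

\section{Examples}

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$. In both examples we prescribe the images of $a_1$ and $a_2$ and send all other generators to the identity. Such a representation factors through a free group, so it is induced by a representation into $\SL_2(\C)$.

\begin{ex}\label{ex1}
We construct the closed curve of Theorem~\ref{thm1}~(1). For a point $z$ of the upper half-plane, let $R(z,\phi)\in\PSL_2(\R)$ be the hyperbolic rotation about $z$ through the angle $\phi$. Fix $0<\ve<\pi$, and for $t\in\R$ define $\rho_t$ by
\[
\rho_t(a_1)=R(i,\ \pi+\ve\cos\pi t),\qquad \rho_t(a_2)=R(2i,\ \pi+\ve\sin\pi t).
\]

\begin{claim}
The representation $\rho_t$ is non-elementary for every $t$.
\end{claim}

\begin{proof}
Both rotations are non-trivial, and their fixed points in $\CP$ are $\pm i$ and $\pm2i$. Their axes in hyperbolic $3$-space are concentric semicircles of radii $1$ and $2$. Hence they have no common fixed point in hyperbolic $3$-space or in $\CP$.

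Suppose that they preserve a pair of points. An element of $G$ that exchanges two points is an involution, and at least one of the two rotations is not an involution. The pair is therefore the fixed point set of that rotation. The other rotation preserves each half-plane, so it also fixes both points. This is a contradiction.
\end{proof}

\begin{claim}\label{claim2}
Let $J(z)=-\bar z$. Then $\rho_{t+1}=J\rho_tJ^{-1}$, and $[\rho_{t+1}]=[\rho_t]$ in $\XX$.
\end{claim}

\begin{proof}
The reflection $J$ fixes $i$ and $2i$. It conjugates the rotation through $\pi+\phi$ about either point to the rotation through $\pi-\phi$. This proves the first equality. For $A\in\PSL_2(\R)$ we have $JAJ^{-1}(z)=-A(-z)$. Hence $\rho_{t+1}$ is also the conjugate of $\rho_t$ by the M\"obius transformation $z\mapsto-z$.
\end{proof}

Thus $t\mapsto[\rho_t]$ defines a real analytic map $\R/\Z\to\XX$.

\begin{claim}
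The closed curve $[\rho_t]$, $t\in[0,1]$, has no lift.
\end{claim}

\begin{proof}
Suppose that it has a lift, and apply Lemma~\ref{lemma-real}. Since $\chi(S)<0$, some component $U$ of $S\setminus C$ has negative Euler characteristic, so it contains a $\pi_1$-injective pair of pants $Y$. The reflection $J$ preserves each half-plane. Hence we can form
\[
\Phi=D_1^{-1}\circ J\circ D_0:\tilde U\to\tilde U.
\]
This diffeomorphism reverses the orientation, and it commutes with $\Gamma_U$ by Claim~\ref{claim2}. It descends to an orientation-reversing diffeomorphism of the open pair of pants $\tilde U/\pi_1(Y)$ that acts trivially on the first homology group.

Let $\partial_1,\partial_2,\partial_3$ be the homology classes of the loops around the three ends, with the boundary orientation. An orientation-reversing diffeomorphism sends $\partial_1$ to $-\partial_j$ for some $j$. However, $\partial_1$ and $\partial_2$ form a basis and $\partial_3=-\partial_1-\partial_2$, so $\partial_1\neq-\partial_j$ for every $j$. This is a contradiction.
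\end{proof}

This completes the proof of Theorem~\ref{thm1}.
\end{ex}

\begin{ex}\label{ex2}
We show that Theorem~\ref{thm1}~(2) does not extend to two parameters. For $x=(x_1,x_2)$ in the unit sphere $S^3\subset\C^2$, put
\[
X_1=\begin{pmatrix}0&x_1\\-\bar x_2&0\end{pmatrix},\qquad X_2=\begin{pmatrix}0&x_2\\\bar x_1&0\end{pmatrix},
\]
and define $\rho_x$ by $\rho_x(a_j)=\exp X_j$ for $j=1,2$.

\begin{claim}
The representation $\rho_x$ is non-elementary for every $x\in S^3$.
\end{claim}

\begin{proof}
Let $\pm m_j$ be the eigenvalues of $X_j$. Then $m_1^2=-x_1\bar x_2$, $m_2^2=\bar x_1x_2$, and
\[
\exp X_j=(\cosh m_j)I+\frac{\sinh m_j}{m_j}X_j.
\]
Both coefficients are non-zero because $|m_j|<1$. Thus $\exp X_j$ has the same eigenvectors as $X_j$, and it is not an involution in $G$. The matrix $X_1X_2-X_2X_1=\operatorname{diag}(1,-1)$ is not nilpotent, so $X_1$ and $X_2$ have no common eigenvector. Hence the image of $\rho_x$ preserves no point and no pair of points in $\CP$. If it fixed a point of hyperbolic $3$-space, both generators would be elliptic, and $m_1^2$ and $m_2^2$ would both be negative. This is impossible since $m_2^2=-\overline{m_1^2}$.
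\end{proof}

For $u\in S^1$, let $h_u\in G$ be the map $z\mapsto uz$. Then $\rho_{ux}=h_u\rho_xh_u^{-1}$. Hence $x\mapsto[\rho_x]$ induces a map $\varphi:S^2=S^3/S^1\to\XX$.

\begin{claim}\label{claim5}
The map $\varphi$ is not null-homotopic.
\end{claim}

\begin{proof}
Otherwise the pullback of the principal bundle $\RR\to\XX$ by $\varphi$ would be trivial. We would then have a continuous map $k:S^3\to G$ with $k(ux)=h_uk(x)$. Since $S^3$ is simply connected, the loop $u\mapsto h_u$ would be null-homotopic in $G$. But this loop generates $\pi_1(G)=\Z/2\Z$.
\end{proof}

By Claim~\ref{claim5} and the connectedness of $\XX$, there is a map $\Psi:[0,1]^2\to\XX$ that sends the boundary to a point of $\QF$ and represents a non-zero element of $\pi_2(\XX)$. Since $\QF$ is contractible, $\Psi$ is also non-zero in $\pi_2(\XX,\QF)$.

\begin{claim}
No continuous map $\Psi':[0,1]^2\to\XX$ sufficiently close to $\Psi$ lifts to $\PP$.
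\end{claim}

\begin{proof}
Such a map is homotopic to $\Psi$ through maps that send the boundary into $\QF$. A lift of $\Psi'$ would send the boundary into one component $V$ of $\hol^{-1}(\QF)$. Both $\PP$ and $V$ are contractible by (b) and (d) in Section~\ref{sec21}, so $\pi_2(\PP,V)$ is trivial. Projecting by $\hol$, we would find that $\Psi$ is zero in $\pi_2(\XX,\QF)$, which is a contradiction.
\end{proof}
\end{ex}

\end{document}
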